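\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\I}{\mathcal I}
\newcommand{\Reg}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\Bias}{\mathrm{Bias}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{\bf Sharp Sensitivity Bounds for Factor-structured Outcomes without Linearity or Homoscedasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For outcomes with factor-structured residuals, Zheng, Wu, D'Amour and Franks bound the confounding bias of every outcome using one sensitivity parameter. Their theorem requires confounders that are linear in the treatment, outcomes that are linear in the confounders, no interactions, and constant variances. We remove these requirements. We first extend their parameter to arbitrary assignment mechanisms, and show that it has exactly one extension as an $f$-information. We then find exact joint ignorance regions for all outcomes, treatment levels and covariate values. When outcomes are linear in the confounders, the region has a closed form for every treatment in the absence of interactions, and for binary and continuous treatments in their presence. We also determine the region when the outcome model is unrestricted. For Gaussian factors and a continuous treatment, dropping all functional form assumptions widens the linear bound by a factor between $1$ and $\sqrt2$. We compute this factor and show that both constants are optimal.
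\end{abstract}

\section{Introduction}

When an observational study records many outcomes, their residual correlations carry information about unmeasured common causes. \citet{zheng} turn this information into a sensitivity analysis. Let $\Gamma$ be the matrix of residual factor loadings, $\sigma^2$ the residual variance of the treatment, and $R^2$ the fraction of that variance explained by the confounders. Their main theorem bounds the bias in the effect of treatment $t_1$ versus $t_2$ on the outcome $a'Y$ by
\begin{equation}\label{eq:old}
\Bias^2\le\frac{(t_1-t_2)^2}{\sigma^2}\,\frac{R^2}{1-R^2}\,\|\Gamma'a\|^2 .
\end{equation}

The bound is derived in a narrow model. The conditional mean of the confounders is linear in the treatment with a constant slope, their conditional covariance is constant, and they enter the outcomes linearly and without interactions. These are assumptions about variables that nobody has observed. An analyst would therefore like to know what remains of \eqref{eq:old} without them.

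In this paper, we answer this question by finding exact ignorance regions. We 1) give the regions in closed form for linear factor models with arbitrary assignment mechanisms and heteroscedastic residuals, recovering \eqref{eq:old} as a special case (Theorem~\ref{thm:linear}), 2) drop the outcome model as well and quantify the cost when the factors are Gaussian (Theorem~\ref{thm:gauss} and Corollary~\ref{cor:bounds}), and 3) extend the exact characterization to non-Gaussian factors and to discrete or mixed treatments (Theorem~\ref{thm:general}). Each point of an exact region is produced by a single confounder, simultaneously for all outcomes and treatment levels, in a model that reproduces the whole observed distribution.

Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:setup} fixes notation. Section~\ref{sec:main} contains the bounds and their consequences for null controls and robustness values. Section~\ref{sec:cal} concerns calibration. Proofs are in Appendix~\ref{sec:theory}.

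\subsection{Related Literature}\label{sec:lit}

The parameterization in \eqref{eq:old} follows the single-outcome analysis of \citet{cinelli}. An appendix of \citet{zheng} allows heteroscedastic outcomes, but keeps the confounder mean linear and the confounder covariance constant in the treatment. \citet{kang} extend the method to several treatments, again with homoscedastic confounders that enter the outcomes linearly. With further restrictions, multiple outcomes can give point identification \citep{zhou}.

For nonparametric models, \citet{chern} bound the bias of linear functionals by the Cauchy--Schwarz inequality, and leave a general characterization of sharpness open. \citet{jin} limit confounding by an $f$-divergence between the two arms of a binary treatment. \citet{ishikawa} average such a divergence over covariates, and \citet{jung} bound divergences through the propensity score. \citet{zhang} obtain sharp bounds for each arm under an average constraint, and point out that the two may not be attainable together. \citet{frauen} allow continuous treatments and multiple outcomes, and optimize numerically at one treatment level and covariate value at a time. Our regions are joint over all of these, use the factor structure, and are expressed on the scale of \eqref{eq:old}.

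We measure confounding by symmetrized Kullback--Leibler information \citep[see][]{aminian}. Its value in a Gaussian channel is due to \citet{palomar}. The entropy inequality we use is standard and is a special case of that of \citet{talagrand}. The conjugate calculation for a single divergence is also standard \citep[e.g.][]{jin}. Our sharpness proofs solve a continuum version of the joint mixability problem \citep{wang}, by a construction related to the splitting method of \citet{deville}.

\section{Setup}\label{sec:setup}

We observe outcomes $Y\in\R^q$, a treatment $T\in\R$ and covariates $X$. The confounder $U$ is unobserved. Both $X$ and $U$ take values in standard Borel spaces. Let $P_x$ be the law of $T$ given $X=x$, and suppose that $p(t,x):=P_x(\{t\})<1$. The treatment is \emph{continuous} if $p\equiv0$. For a binary treatment we write $\pi(x)=p(1,x)$ and $v=\pi(1-\pi)$. Throughout, $\tilde T$ is a second draw from $P_X$, independent of everything else given $X$. Functions written without arguments are evaluated at $(T,X)$, and functions that agree almost surely are identified.

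\begin{assumption}[Latent unconfoundedness and consistency]\label{a1}
For each $t$, the potential outcome $Y(t)$ is independent of $T$ given $(X,U)$, and $Y=Y(T)$.
\end{assumption}

\begin{assumption}[Latent positivity]\label{a2}
Given $(X,U)=(x,u)$, the treatment has a strictly positive density $\ell(\cdot,x,u)$ with respect to $P_x$.
\end{assumption}

By Bayes' rule, $\ell(t,x,\cdot)$ is also the density of $P_{U\mid t,x}$ with respect to $P_{U\mid x}$. Put $\check g(t,x)=E[Y\mid T=t,X=x]$ and $g(t,x)=E[Y(t)\mid X=x]$. We study the \emph{bias function} $b=\check g-g$. For an estimand $E[\alpha\,a'g]$ with a known weight $\alpha(t,x)$, ignoring $U$ produces
\[
\Bias_{a,\alpha}=E[\alpha\,a'b].
\]
If $t_1$ and $t_2$ have positive probability given $X$, the weight $\alpha=(1\{T=t_1\}-1\{T=t_2\})/p$ gives the population average treatment effect (PATE). For any treatment with $\sigma^2=E\Var(T\mid X)<\infty$, the weight
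\[
\alpha_\circ=(t_1-t_2)(T-E[T\mid X])/\sigma^2
\]
gives $t_1-t_2$ times the slope of the best partially linear approximation to $a'g$. Its bias equals that of the PATE when $b$ is linear in $t$ with a constant slope, as it is in \citet{zheng}.

\section{Sensitivity Analysis without Linearity or Homoscedasticity}\label{sec:main}

\subsection{A Nonparametric Model with Factor Confounding}

Define the \emph{signal} $S(t,x,u)=E[Y\mid T=t,X=x,U=u]-\check g(t,x)$. Then
\begin{equation}\label{eq:b}
b(t,x)=-E[S(t,x,U)\mid X=x].
\end{equation}
Multiple outcomes are useful because they separate the signal from the noise.

\begin{definition}[Factor representation]
A factor representation writes the law of $Y$ given $(T,X)=(t,x)$ as $\int K_{t,x}(\cdot\mid s)F_{t,x}(ds)$, where $F_{t,x}$ has mean zero and $K_{t,x}(\cdot\mid s)$ has mean $\check g(t,x)+s$. A causal model is \emph{compatible} with it if Assumptions~\ref{a1} and~\ref{a2} hold, $S(t,x,U)$ has law $F_{t,x}$ under $P_{U\mid t,x}$, and $Y(t)$ has law $K_{t,x}(\cdot\mid S(t,x,u))$ given $(x,u)$.
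\end{definition}

Every compatible model reproduces the observed distribution. To construct one, it suffices to specify $P_{U\mid x}$, $\ell$ and $S$ so that the signal has the required law.

Except in Theorem~\ref{thm:general}, we suppose that $F_{t,x}$ has covariance $C_{t,x}=\Gamma_{t,x}\Gamma_{t,x}'$, where $\Gamma_{t,x}$ is $q\times m$ of rank $m$. We call $W=\Gamma^\dagger S$ the \emph{factors}, with $\dagger$ denoting the pseudoinverse. The factors are \emph{Gaussian} if $W\sim N(0,I_m)$ given $(T,X)$. Classical results identify the representation.

\begin{fact}
Suppose that $Y=\check g+S+\epsilon$, where $\epsilon$ has diagonal covariance and is independent of $(T,X,U)$. Suppose also that, whichever row of $\Gamma_{t,x}$ is removed, the other rows contain two disjoint sets of rank $m$. Then $C_{t,x}$ is identified \citep{anderson}. If $Y$ is Gaussian given $(T,X)$, then so are the factors and the noise \citep{cramer}. If instead $\epsilon$ has independent coordinates and the conditional characteristic function of $Y$ has no zeros, then $F$ and $K$ are identified.
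\end{fact}

The last claim is a standard deconvolution argument \citep[cf.][]{bonhomme}. Take $y$ with $\Gamma'y=0$ and $y_j=1$. Along the $j$th axis, the derivative in direction $y$ of the residual log characteristic function equals the derivative of the log characteristic function of $\epsilon_j$. This identifies the noise law, and division identifies $F$.

We now fix a representation. If several fit the data, the ignorance region is the union of their regions. The representation that counts the whole residual as signal is always available and needs no factor assumption.

We consider three nested classes of compatible models. The \emph{unrestricted} class contains all of them. In the \emph{linear} class, $U\in\R^m$ has mean zero and finite covariance given $X$, and
\[
E[Y\mid T=t,X=x,U=u]=g(t,x)+B_{t,x}u .
\]
This is the general structural model of \citet{zheng}, before any parameterization of the assignment mechanism. In the \emph{additive} class, $B_{t,x}=B_x$ does not depend on $t$.

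Our results are stated in terms of the standardized bias
\[
r(t,x)=\|\Gamma_{t,x}^\dagger b(t,x)\|,
\]
with $r=\infty$ if $b$ is outside the column space of $\Gamma$. Positivity and \eqref{eq:b} exclude that case in any compatible model.

\subsection{The Sensitivity Parameter}

Let $\mu_{t,x}$ and $\Sigma_{t,x}$ be the conditional mean and covariance of $U$. The bound \eqref{eq:old} assumes a constant $B$ and
\begin{equation}\label{eq:param}
\mu_{t,x}=\rho\,(t-E[T\mid X=x])/\sigma,\qquad \Sigma_{t,x}=I_m-\rho\rho',\qquad R^2=\|\rho\|^2 .
\end{equation}
Without \eqref{eq:param}, the fraction of treatment variance explained does not bound the bias. For example, let $T$ be uniform on $\{-1,0,1\}$, and take $B=\Gamma$ and $U=n(T^2-2/3)e_1+W$ with $W$ standard normal and independent of $T$. Then $E[T\mid U]=0$, but the bias for level $1$ versus level $0$ is $n\,a'\Gamma e_1$.

We therefore extend the parameter. Let $f(l)=(l-1)\log l$, and let $J(P,Q)=\KL(P\|Q)+\KL(Q\|P)$ be the associated divergence. Define the \emph{confounding information}
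\[
\I=E\,f\{\ell(\tilde T,X,U)\}=E\,J(P_{U\mid T,X},P_{U\mid X}).
\]
In the linear class, define also its second-moment version
\[
\I_2=\tfrac12E\big[(U-\mu_{\tilde T,X})'\Sigma_{\tilde T,X}^{-1}(U-\mu_{\tilde T,X})-m\big].
\]
Thus $2\I_2$ is the mean increase in squared Mahalanobis distance when a unit is compared with a randomly drawn treatment group instead of its own.

\begin{proposition}\label{prop:param}
\begin{enumerate}
\item[(i)] Under \eqref{eq:param}, $\I_2=R^2/(1-R^2)$ for all distributions of $T$ and $U$. In a linear model with Gaussian factors, $\I=\I_2$.
\item[(ii)] Let $\tilde f$ be convex on $(0,\infty)$. Suppose that $E\tilde f\{\ell(\tilde T,X,U)\}=R^2/(1-R^2)$ in every model \eqref{eq:param} with a binary treatment and conditionally Gaussian $U$. Then $\tilde f(l)=f(l)+c(l-1)$ for a constant $c$.
\end{enumerate}
\end{proposition}

The term $c(l-1)$ always has expectation zero. Hence $\I$ is the only $f$-information that extends the parameter in \eqref{eq:old}.

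For $0<\kappa<\infty$, let $\Reg(\kappa)$ be the set of bias functions of compatible models with $\I\le\kappa$. Let $\Reg_{\rm lin}(\kappa)$ and $\Reg_{\rm add}(\kappa)$ be the sets obtained from linear and additive models with $\I_2\le\kappa$. For comparison with \eqref{eq:old}, put $\kappa=R^2/(1-R^2)$.

\subsection{Sensitivity Bounds for Linear Factor Models}

In the additive class, the column space of $\Gamma_{t,x}$ cannot vary with $t$. When it does not, define the identified quantities
\[
H_x=E[C^\dagger\mid X=x],\qquad \kappa_0=\tfrac12E\big[\tr(C_{\tilde T,X}^\dagger C_{T,X})-m\big].
\]
Exchanging $T$ and $\tilde T$ and using $\lambda+1/\lambda\ge2$ on the eigenvalues shows that $\kappa_0\ge0$. Equality holds exactly when $C$ does not vary with $t$.

\begin{theorem}\label{thm:linear}
Suppose that $W$ has a positive density on $\R^m$ given $(T,X)$.
\begin{enumerate}
\item[(i)] Suppose that the column space of $\Gamma$ does not vary with $t$. For any treatment, $b\in\Reg_{\rm add}(\kappa)$ if and only if $\kappa\ge\kappa_0$,
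\[
E[b\mid X]=0\quad\text{and}\quad \tfrac12E[r^2+b'H_Xb]\le\kappa-\kappa_0 .
\]
\item[(ii)] For a continuous treatment, put $\zeta=E[\sqrt{1+r^2}-1\mid X]$. Then $b\in\Reg_{\rm lin}(\kappa)$ if and only if
\[
E\Big[\frac{r^2}{2}+\zeta+\frac{\zeta^2}{2m}\Big]\le\kappa .
\]
\item[(iii)] For a binary treatment, put $d_t=r(t,X)/\{1-p(t,X)\}$. Then $b\in\Reg_{\rm lin}(\kappa)$ if and only if
\[
\tfrac12E\Big[v\Big\{d_0^2+d_1^2+\Big(\frac{d_1}{d_0}-\frac{d_0}{d_1}\Big)^2\Big\}\Big]\le\kappa .
\]
The last square is read as $0$ if $d_0=d_1=0$, and as $\infty$ if exactly one of them vanishes.
\item[(iv)] For any treatment, every $b\in\Reg_{\rm lin}(\kappa)$ satisfies
\begin{equation}\label{eq:outer}
E\Big[\frac{r^2}{1-p}\Big]\le2\kappa .
\end{equation}
\end{enumerate}
The density assumption is used only for the ``if'' directions.
\end{theorem}

With constant loadings, the inequality in (i) reads $E[r^2]\le\kappa$. For $E[\alpha\mid X]=0$, the sharp bound is therefore
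\[
\Bias_{a,\alpha}^2\le\kappa\,E[\alpha^2]\,\|\Gamma'a\|^2 .
\]
At $\alpha=\alpha_\circ$ this is \eqref{eq:old}, now for every assignment mechanism. By Proposition~\ref{prop:param}(i), it contains the bound of \citet{zheng} whatever the residual distribution.

In an additive model, a residual covariance that varies with $t$ is itself evidence that $U$ and $T$ are dependent. The data then rule out $\kappa<\kappa_0$, and only $\kappa-\kappa_0$ is available to create bias. For the PATE of a binary treatment, (i) gives the sharp bound
\[
\Bias^2\le(\kappa-\kappa_0)\,E\big[2a'(C_{0,X}^\dagger+C_{1,X}^\dagger)^\dagger a/v\big].
\]
The constant $2$ in \eqref{eq:outer} is optimal, since equality holds under \eqref{eq:param} for a binary treatment with $\kappa=R^2/(1-R^2)$.

\subsection{Sensitivity Bounds for Arbitrary Outcome Models}

We now let $U$ have any dimension and let the signal be any function of $(t,x,u)$. For Gaussian factors, the answer is governed by one function,
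\[
\varphi(r)=\min\{J(Q,N(0,1)):Q\text{ has mean }r\}.
\]
To compute it, let $L(y)>0$ solve $\log L+1-1/L=y$, and put $f^*=L-1+\log L$. Lemma~\ref{lem:phi} shows that $\varphi$ is convex, with conjugate
\begin{equation}\label{eq:conj}
\varphi^*(s)=\min_{\eta\in\R}\{\eta+Ef^*(sZ-\eta)\},\qquad Z\sim N(0,1),
\end{equation}
and that
\begin{equation}\label{eq:phibounds}
r^2/2\le\varphi(r)\le r^2/2+\sqrt{1+r^2}-1<r^2\qquad(r\ne0).
\end{equation}

\begin{theorem}\label{thm:gauss}
Suppose that the factors are Gaussian. For any treatment, every $b\in\Reg(\kappa)$ satisfies \eqref{eq:outer}. For a continuous treatment,
\[
\Reg(\kappa)=\{b:E\,\varphi(r)\le\kappa\},
\]
and every member is produced by a scalar confounder that is independent of $X$.
\end{theorem}

The next corollary converts the region into bounds for a single estimand. Write $\gamma=\|\Gamma_{T,X}'a\|$, $\gamma_t=\|\Gamma_{t,X}'a\|$ and $M(\kappa)=\sup_{b\in\Reg(\kappa)}|\Bias_{a,\alpha}|$.

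\begin{corollary}\label{cor:bounds}
Suppose that the factors are Gaussian and that $0<E[(1-p)\alpha^2\gamma^2]<\infty$.
\begin{enumerate}
\item[(i)] For any treatment, $M(\kappa)^2\le2\kappa E[(1-p)\alpha^2\gamma^2]$.
\item[(ii)] For a continuous treatment, put $A=E[\alpha^2\gamma^2]$. Then
\[
M(\kappa)=\min_{\lambda>0}\lambda\{\kappa+E\varphi^*(|\alpha|\gamma/\lambda)\},\qquad \kappa A<M(\kappa)^2\le2\kappa A .
\]
The ratio $M(\kappa)^2/(\kappa A)$ tends to $1$ as $\kappa\to0$ and to $2$ as $\kappa\to\infty$.
\item[(iii)] For the PATE of a binary treatment, put $A=E[\{(1-\pi)\gamma_1+\pi\gamma_0\}^2/v]$. Then $\kappa A\le M(\kappa)^2\le2\kappa A$, and $M(\kappa)^2/(\kappa A)\to1$ as $\kappa\to0$. If $(1-\pi)\gamma_1=\pi\gamma_0$ almost surely, then $M(\kappa)^2=\kappa A$ for every $\kappa$.
\end{enumerate}
\end{corollary}

With constant loadings, $\kappa A$ is the right side of \eqref{eq:old} when $\alpha=\alpha_\circ$ in (ii), and when $\pi$ is constant in (iii). For a continuous treatment, \eqref{eq:old} therefore always fails in the unrestricted class. However, it is correct to first order, and it never understates the largest bias by more than a factor $\sqrt2$. For a binary treatment with $\pi\equiv1/2$, it remains valid and sharp.

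The last case allows a comparison with \citet{chern}. Under \eqref{eq:param} with conditionally Gaussian $U$, the mean square of their Riesz representer rises from $4$ to $3+\exp(4\kappa)$ when $U$ is added. With their parameters set to the true values, their nonparametric bound is $\gamma\{\exp(4\kappa)-1\}^{1/2}$, whereas ours is $2\gamma\sqrt\kappa$. At $R^2=1/2$ these are about $7.3\gamma$ and $2\gamma$. The two analyses restrict different features of the assignment mechanism, so this comparison is specific to the model.

We next remove the Gaussian assumption. Below, $S$ inside an expectation has law $F_{T,X}$ given $(T,X)$. Call a pair $(c,\psi)$ \emph{admissible at $x$} if $c:\R\to\R^q$ is bounded and measurable, $\psi(T,S)$ is integrable given $X=x$, and
\begin{equation}\label{eq:adm}
\int\big\{f(l(t))+l(t)\,\psi(t,w(t))+c(t)'w(t)\big\}P_x(dt)\ge0
\end{equation}
for all measurable $l>0$ and $w$ such that $\int l\,dP_x=1$ and the three terms are integrable. Define
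\[
\Phi_x(b)=\sup_{(c,\psi)\text{ admissible at }x}E\big[c(T)'b(T,x)-\psi(T,S)\mid X=x\big],
\]
with $\Phi_x(b)=\infty$ if $b(\cdot,x)$ is not $P_x$-integrable.

\begin{theorem}\label{thm:general}
Fix any factor representation.
\begin{enumerate}
\item[(i)] For a continuous treatment, $b\in\Reg(\kappa)$ if and only if there is a measurable family of laws $Q_{t,x}$ with means $-b(t,x)$ such that $E\,J(F_{T,X},Q_{T,X})\le\kappa$.
\item[(ii)] Suppose that $E[\exp(n\|S\|)\mid X]<\infty$ almost surely for every $n$. For any treatment, $b\in\Reg(\kappa)$ if and only if $E\,\Phi_X(b)\le\kappa$.
\end{enumerate}
\end{theorem}

The noise need not be additive here. For example, the theorem covers binary outcomes, with $K$ a product of Bernoulli laws.

The main obstacle to sharpness is that each unit's treatment density must integrate to one. This constraint links the worst cases at different treatment levels. Part (i) shows that it costs nothing for a continuous treatment. In part (ii), it appears as the restriction $\int l\,dP_x=1$ in \eqref{eq:adm}.

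An averaged parameter cannot control $b$ at a single dose of probability zero. For such contrasts one can intersect the regions above with a shape restriction on $b$, or use a pointwise form of the parameter. For a binary treatment, the condition below is that of \citet{jin} with the Kullback--Leibler divergence.

\begin{proposition}\label{prop:point}
Suppose that the factors are Gaussian with constant loadings, and that
\[
\KL(P_{U\mid s,x}\|P_{U\mid t,x})\le\kappa(s-t)^2/(2\sigma^2)\quad\text{for all }s,t,x .
\]
Suppose also that either $T$ is binary or $E[Y\mid t,x,u]=g(t,x)+h(x,u)$ for some function $h$. Then \eqref{eq:old} holds for the PATE with $\kappa$ in place of $R^2/(1-R^2)$, and it is attained.
\end{proposition}

\subsection{Null Control Outcomes}

Because the regions are joint, null controls are incorporated by intersection. Suppose that $g_j(t,x)$ does not depend on $t$ for $j$ in a set $\cC$. In the additive class, this forces the subvector $b_\cC$ to equal $\check g_\cC-E[\check g_\cC\mid X]$.

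\begin{corollary}\label{cor:null}
In Theorem~\ref{thm:linear}(i), suppose that $\Gamma$ is constant and that $b_\cC$ lies in the column space of the corresponding rows $\Gamma_\cC$. Put $\kappa_\cC=E\|\Gamma_\cC^\dagger b_\cC\|^2$ and $P^\perp=I_m-\Gamma_\cC^\dagger\Gamma_\cC$. The null controls are feasible if and only if $\kappa\ge\kappa_\cC$. In that case, for square-integrable $\alpha$ with $E[\alpha\mid X]=0$, the exact range of $\Bias_{a,\alpha}$ is the interval
\[
a'\Gamma\Gamma_\cC^\dagger E[\alpha b_\cC]\ \pm\ \|P^\perp\Gamma'a\|\sqrt{(\kappa-\kappa_\cC)E[\alpha^2]} .
\]
\end{corollary}

For $\alpha=\alpha_\circ$, Theorem~2 of \citet{zheng} has the same form, with $\|E[\alpha\Gamma_\cC^\dagger b_\cC]\|^2/E[\alpha^2]$ in place of $\kappa_\cC$. By the Cauchy--Schwarz inequality, $\kappa_\cC$ is strictly larger unless $b_\cC$ is linear in $t$ with a constant slope. A nonlinear association with a null control thus leaves less room for bias in the other outcomes.

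\subsection{Robustness}

In the settings of Corollary~\ref{cor:bounds}(ii) and (iii), let $\check\tau=E[\alpha\,a'\check g]$ be the naive effect and put $\omega=\check\tau^2/A$. The linear calculation gives the robustness value $RV=\omega/(1+\omega)$. In the unrestricted class, the smallest $\kappa$ that explains away the effect lies between $\omega/2$ and $\omega$. On the scale $R^2=\kappa/(1+\kappa)$, the nonparametric robustness value therefore lies between $RV/(2-RV)$ and $RV$.

\section{Calibration}\label{sec:cal}

When finite, the confounding information can be written as
\[
\I=E[\log\ell(T,X,U)-\log\ell(\tilde T,X,U)].
\]
It is the expected loss in the log likelihood of the true treatment model when treatments are redrawn within levels of $X$. For a binary treatment, it is the average conditional covariance, given $X$, between $T$ and the true log odds of treatment. A benchmark is obtained by letting an observed covariate play the role of $U$ and conditioning on the others, in the spirit of \citet{cinelli}. Reporting $\I/(1+\I)$ keeps the usual partial $R^2$ scale.

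\section{Discussion}

Linearity in the treatment and homoscedasticity can be removed from \eqref{eq:old} while keeping an exact ellipsoidal region. Interactions between treatment and confounders enlarge the region, by an amount that is limited for linear models and for Gaussian factors.

Some limitations remain. For treatments with atoms, our exact region in the unrestricted class is variational, and the closed-form bound \eqref{eq:outer} is in general only an outer bound. For the linear class with interactions, we have exact regions only for binary and continuous treatments. With non-Gaussian factors, $\I$ and $\I_2$ differ and must be calibrated separately. Finally, our results concern the population, and we have not addressed estimation.

\appendix
\section{Theory}\label{sec:theory}

We begin with two identities. For fixed $(x,u)$, the density $\ell$ has mean one under $P_x$, so
\[
\int f(\ell(t))P_x(dt)=\tfrac12\iint\{\ell(t)-\ell(s)\}\{\log\ell(t)-\log\ell(s)\}P_x(dt)P_x(ds).
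\]
Both sides are infinite unless $\ell\log\ell$ and $\log\ell$ are integrable. Integrating over $(x,u)$ gives
\begin{equation}\label{eq:pair}
\I=\tfrac12E\,J(P_{U\mid\tilde T,X},P_{U\mid T,X})=E\,\KL(P_{U\mid\tilde T,X}\|P_{U\mid T,X}).
\end{equation}
In the linear class, $C=B\Sigma B'$ has rank $m$ and $b=B\mu$. Hence $\Sigma$ is invertible and $r^2=\mu'\Sigma^{-1}\mu$. Write $\tilde\mu,\tilde\Sigma$ for the moments at $(\tilde T,X)$, and put $V_X=\Cov(U\mid X)=E[\Sigma+\mu\mu'\mid X]$. Expanding the definition of $\I_2$ gives
\begin{align}
2\I_2&=E[\tr(\Sigma^{-1}\tilde\Sigma)-m]+E[(\tilde\mu-\mu)'\Sigma^{-1}(\tilde\mu-\mu)]\label{eq:I2a}\\
&=E[\tr(\Sigma^{-1}V_X)-m+r^2].\label{eq:I2b}
\end{align}
The first expectation in \eqref{eq:I2a} is nonnegative, for the same reason as $\kappa_0$.

\subsection{Proof of Proposition \ref{prop:param}}

(i) Under \eqref{eq:param}, the first term of \eqref{eq:I2a} vanishes. Since $E(\tilde T-T)^2=2\sigma^2$, the second equals $2\rho'\Sigma^{-1}\rho=2R^2/(1-R^2)$.

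With Gaussian factors, $U=\mu+B^\dagger S$ is conditionally Gaussian. The formula for the divergence $J$ between two normal laws then turns \eqref{eq:pair} into half of the right side of \eqref{eq:I2a}.

(ii) Take no covariates, $T\sim\mathrm{Ber}(\pi)$ and $U\mid T\sim N(\theta T,1)$. This satisfies \eqref{eq:param} once $U$ is standardized. Put $h=\tilde f-f$. Then $Eh(\ell(\tilde T,U))=0$ for all $\pi$ and $\theta$, and $\theta=0$ gives $h(1)=0$. For $\Lambda>0$ define
\[
G_\pi(\Lambda)=D\{\pi h(\Lambda/D)+(1-\pi)h(1/D)\},\qquad D=\pi\Lambda+1-\pi .
\]
Given $T=0$, the log likelihood ratio between the arms is $N(-\theta^2/2,\theta^2)$. Therefore
\[
\int G_\pi(e^y)e^{-y/2}e^{-y^2/(2\theta^2)}dy=0\quad\text{for all }\theta>0 .
\]
The integral converges absolutely, because $f$ and $\tilde f$ have affine lower bounds and finite expectations. By uniqueness of Laplace transforms, the even part of the continuous function $G_\pi(e^y)e^{-y/2}$ vanishes. Since $\Lambda G_\pi(1/\Lambda)=G_{1-\pi}(\Lambda)$, this says that
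\begin{equation}\label{eq:G}
G_\pi+G_{1-\pi}=0 .
\end{equation}

At $\pi=1/2$ we obtain $h(1+s)=-h(1-s)$ for $|s|<1$. The one-sided derivatives of $h$ at $1$ exist by convexity of $\tilde f$, so they agree. Subtracting a multiple of $l-1$, which does not change $G_\pi$, we may assume that $h'(1)=0$.

Dividing \eqref{eq:G} by $\pi$ and letting $\pi\to0$ now gives $h(\Lambda)=-\Lambda h(1/\Lambda)$. Thus $h(\Lambda)=\Lambda h(2-1/\Lambda)$ for $\Lambda>1$. Equivalently, $k(u)=u\,h(1+1/u)$ satisfies $k(u)=k(u+1)$ for $u>0$. Since $k(u)\to h'(1)=0$ as $u\to\infty$, we have $k\equiv0$. So $h$ vanishes on $[1,\infty)$, and hence also on $(0,1)$. \qed

\subsection{Proof of Theorem \ref{thm:linear} and Corollary \ref{cor:null}}

\subsubsection*{Proof of Theorem \ref{thm:linear}}

(i) In an additive model, $E[b\mid X]=B_XE[U\mid X]=0$ and $C^\dagger=(B_X^\dagger)'\Sigma^{-1}B_X^\dagger$. Substitution in \eqref{eq:I2b} gives
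\begin{equation}\label{eq:add}
\I_2=\kappa_0+\tfrac12E[b'H_Xb+r^2].
\end{equation}
This proves necessity.

Conversely, let $b$ satisfy the conditions, and let the columns of $B_x$ be a basis of the common column space. Draw $S\sim F_{T,X}$ and put $U=B_X^\dagger(b+S)$. Then $E[U\mid X]=0$. Also $U$ has a positive density given $(T,X)$, which gives Assumption~\ref{a2}. The signal $S(t,x,u)=B_xu-b(t,x)$ has the required law and defines an additive model with bias function $b$. By \eqref{eq:add}, $\I_2\le\kappa$.

\medskip
For (ii) and (iii), we first reduce the problem to a choice of moments. Take any $\mu$ and positive definite $\Sigma$ with
\begin{equation}\label{eq:mom}
E[\mu\mid X]=0,\qquad \mu'\Sigma^{-1}\mu=r^2,
\end{equation}
and with $V_X$ finite. Put $z=\Sigma^{-1/2}\mu$. Since $\|z\|=r$, there is a measurable orthogonal matrix $O$ with $Oz=\Gamma^\dagger b$, for example a reflection. Set
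\[
U=\mu+\Sigma^{1/2}O'W,\qquad B=\Gamma O\Sigma^{-1/2}.
\]
Then $U$ has a positive conditional density, $B(U-\mu)=\Gamma W$ and $B\mu=b$. This is a compatible linear model with bias function $b$. It remains to minimize $\I_2$ subject to \eqref{eq:mom}, separately for each $x$.

(ii) We work conditionally on $X=x$. Put $G=(I_m+zz')^{1/2}$, so that $E\tr G=m+\zeta$. An invertible linear change of $U$ affects neither $\I_2$ nor $r$, so we may assume that $V_x=I_m$. By the Cauchy--Schwarz inequality,
\[
(m+\zeta)^2=\{E\tr(\Sigma^{-1/2}\,\Sigma^{1/2}G)\}^2\le E\tr(\Sigma^{-1})\;E\tr(\Sigma+\mu\mu')=m\,E\tr(\Sigma^{-1}).
\]
By \eqref{eq:I2b}, the contribution of $x$ to $\I_2$ is at least $E[r^2]/2+\zeta+\zeta^2/(2m)$.

To attain this value, cut $\R$ into $m$ intervals with equal $P_x$-integrals of $\sqrt{1+r^2}-1$. Cut the $j$th interval into two pieces with equal integrals of $r(1+r^2)^{-1/4}$. These cuts exist because $P_x$ has no atoms, and taking the smallest cut points makes them measurable in $x$. Put $z=re_j$ on one piece and $z=-re_j$ on the other. Set $\Sigma=G^{-1}$ and $\mu=\Sigma^{1/2}z$.

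Then $\mu=\pm r(1+r^2)^{-1/4}e_j$ has mean zero, so \eqref{eq:mom} holds. Moreover $\Sigma+\mu\mu'=G$, and hence
\[
V_x=E\Sigma^{-1}=EG=(1+\zeta/m)I_m .
\]
Thus $E\tr(\Sigma^{-1}V_x)=(m+\zeta)^2/m$, as required.

(iii) Fix $x$ and put $\delta=\mu_1-\mu_0$. Condition \eqref{eq:mom} says that $\mu_t=(t-\pi)\delta$ and $\delta'\Sigma_t^{-1}\delta=d_t^2$. In particular, $d_0$ and $d_1$ vanish together. Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $\Sigma_1^{-1}\Sigma_0$. By \eqref{eq:I2a}, the contribution of $x$ to $2\I_2$ is
\[
v\Big\{d_0^2+d_1^2+\sum_j(\lambda_j+\lambda_j^{-1}-2)\Big\}.
\]
If $\delta\ne0$, the Rayleigh quotient $d_1^2/d_0^2$ lies between the extreme eigenvalues. Since $\lambda+\lambda^{-1}-2$ is convex and nonnegative, the sum is at least $(d_1/d_0-d_0/d_1)^2$. Equality holds for $\delta=e_1$ and $\Sigma_t=\mathrm{diag}(d_t^{-2},1,\dots,1)$. If $d_0=d_1=0$, take $\delta=0$ and $\Sigma_t=I_m$.

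(iv) In any compatible model, put $w(s,t,x)=E[\Gamma_{t,x}^\dagger S(t,x,U)\mid T=s,X=x]$. This vanishes at $s=t$, and its $P_x$-integral over $s$ is $-\Gamma^\dagger_{t,x}b(t,x)$. The Cauchy--Schwarz inequality on $\{s\ne t\}$ gives
\begin{equation}\label{eq:cs}
E[r^2/(1-p)]\le E\|w(\tilde T,T,X)\|^2 .
\end{equation}
In the linear class, the right side is the second term of \eqref{eq:I2a}, which is at most $2\I_2$. \qed

\subsubsection*{Proof of Corollary \ref{cor:null}}

Put $z=\Gamma^\dagger b$. By Theorem~\ref{thm:linear}(i), the constraints are $E[z\mid X]=0$, $E\|z\|^2\le\kappa$ and $\Gamma_\cC z=b_\cC$. Their solutions are $z=\Gamma_\cC^\dagger b_\cC+y$, where $y=P^\perp y$, $E[y\mid X]=0$ and $E\|y\|^2\le\kappa-\kappa_\cC$. The Cauchy--Schwarz inequality bounds $|E[\alpha\,a'\Gamma y]|$ by the stated half-width. Multiples of $y=\alpha P^\perp\Gamma'a$ attain every value in the interval. \qed

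\subsection{Proof of Theorem \ref{thm:general}}

The following lemma assembles prescribed laws at the different treatment levels into one assignment mechanism. The index $z$ ranges over a standard Borel space.

\begin{lemma}\label{lem:balance}
Let $P_z$ be a measurable family of laws on $\R$. Let $\lambda(z,t,y)\ge0$ be measurable, with $\int\!\int_0^1\lambda(z,t,y)\,dy\,P_z(dt)=1$. Suppose that $\lambda(z,t,\cdot)$ is almost everywhere constant whenever $t$ is an atom of $P_z$. Then there is a measurable map $V(z,t,u)\in[0,1]$ such that each $V(z,t,\cdot)$ preserves Lebesgue measure on $[0,1]$ and, for each $z$,
\[
\int\lambda\{z,t,V(z,t,u)\}P_z(dt)=1\quad\text{for almost every }u .
\]
\end{lemma}

\begin{proof}
Suppress $z$, and identify $[0,1]$ with sequences of independent fair signs. Let $N_k(t,y_1,\dots,y_k)$ be the mean of $\lambda(t,y)$ given the first $k$ signs. On the null set of $t$ where $\lambda(t,\cdot)$ is not integrable, set $N_k=0$. We can write
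\[
N_k=N_{k-1}+y_kD_k(t,y_1,\dots,y_{k-1}),\qquad |D_k|\le N_{k-1},
\]
and $D_k=0$ at atoms.

We define the signs $V_k(t)$ of $V(t,u)$ recursively, keeping
\begin{equation}\label{eq:inv}
\int N_k\{t,V_1(t),\dots,V_k(t)\}P(dt)=1 .
\end{equation}
This holds for $k=0$. Given $u_1,\dots,u_{k-1}$, put $d(t)=D_k\{t,V_1(t),\dots,V_{k-1}(t)\}$. This function is integrable and vanishes at atoms. Hence
\[
\theta\mapsto\int_{t\le\theta}d(t)P(dt)-\int_{t>\theta}d(t)P(dt)
\]
is continuous on $[-\infty,\infty]$ and takes opposite values at the two ends. Let $\theta_k$ be its smallest zero, which is measurable in $(z,u_1,\dots,u_{k-1})$. Put $V_k(t)=u_k$ for $t\le\theta_k$ and $V_k(t)=-u_k$ otherwise. Then $\int V_k(t)d(t)P(dt)=0$, so \eqref{eq:inv} is preserved.

For fixed $t$, the sign $V_k(t)$ is $u_k$ times a sign determined by $u_1,\dots,u_{k-1}$. The $V_k(t)$ are therefore independent fair signs, so $V(t,\cdot)$ preserves the measure. By martingale convergence, $N_k\to\lambda$ in $L^1(P(dt)\,dy)$. Composition with $V$ preserves this convergence, now in $L^1(P(dt)\,du)$. Passing to the limit in \eqref{eq:inv} proves the claim.
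\end{proof}

\subsubsection*{Proof of part (i)}

In a compatible model, let $Q_{t,x}$ be the law of $S(t,x,U)$ under $P_{U\mid x}$. It has mean $-b(t,x)$ by \eqref{eq:b}. The data processing inequality gives $EJ(F_{T,X},Q_{T,X})\le\I$.

Conversely, let $Q$ be given. Finiteness of $J$ makes $F_{t,x}$ and $Q_{t,x}$ equivalent for almost every $(t,x)$. Choose a measurable $w(t,x,y)$ that has law $Q_{t,x}$ when $y$ is uniform, and put
\[
\lambda(x,t,y)=\frac{dF_{t,x}}{dQ_{t,x}}\{w(t,x,y)\}>0 .
\]
Apply Lemma~\ref{lem:balance} with $z=x$. Let $U$ be uniform and independent of $X$, and define
\[
\ell(t,x,u)=\lambda\{x,t,V(x,t,u)\},\qquad S(t,x,u)=w\{t,x,V(x,t,u)\}.
\]
By the lemma, $\ell(\cdot,x,u)$ is a positive probability density for almost every $(x,u)$. We set it to one elsewhere. The signal has law $Q_{t,x}$ under $P_U$, and so has law $F_{t,x}$ under $P_{U\mid t,x}=\ell P_U$. The model is thus compatible and has bias function $b$. Its confounding information is $EJ(F_{T,X},Q_{T,X})$. \qed

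\subsubsection*{Proof of part (ii)}

We first fix $x$, write $P=P_x$, and take all expectations given $X=x$. We show that $\Phi_x(b)$ is the least information that produces $b(\cdot,x)$, and that this least value is attained when finite.

\emph{Step 1: a coercive cost.} Let $k_n=\max\{e^{n^2},Ee^{n\|S\|}\}$ and $\psi_0(w)=1+\sum_{n\ge1}2^{-n}e^{n\|w\|}/k_n$. Then $\psi_0$ is continuous, $E\psi_0(S)<\infty$, and $\log\psi_0(w)/\|w\|\to\infty$ as $\|w\|\to\infty$. Put
\[
\Psi(l,w)=f(l)+l\psi_0(w).
\]
We have $f(l)\ge-1-\log l$ and $l\psi_0-\log l\ge1+\log\psi_0$. Therefore $\Psi\ge\max\{f(l),\log\psi_0(w)\}$. It follows that $\Psi$ has compact sublevel sets in $(0,\infty)\times\R^q$, and that for every $\varepsilon>0$ there is a constant $c_\varepsilon$ with
\begin{equation}\label{eq:ui}
l+\|w\|\le\varepsilon\Psi(l,w)+c_\varepsilon .
\end{equation}

\emph{Step 2: the lower bound.} Take a compatible model with finite information $\I_x$ at $x$. The mean of $\Psi\{\ell(t,u),S(t,u)\}$ under $P\otimes P_{U\mid x}$ is $\I_x+E\psi_0(S)$. By \eqref{eq:ui}, the signal is integrable under this product law, and so $b(\cdot,x)$ is integrable. Apply \eqref{eq:adm} to $l=\ell(\cdot,u)$ and $w=S(\cdot,u)$, and integrate over $u$. This gives $\I_x+E\psi(T,S)-E[c'b]\ge0$ for every admissible pair. Hence $\Phi_x(b)\le\I_x$.

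\emph{Step 3: compactness.} Regard $\R$ as the topological disjoint union of the atoms of $P$, taken as isolated points, and their complement. This space is Polish and has the usual Borel sets. Let $\mathcal N$ be the set of laws $\nu$ of $(t,l,w)$ such that
\begin{itemize}
\item $t$ has law $P$, $\int l\,d\nu=1$ and $\int\Psi\,d\nu<\infty$;
\item $(l,w)$ is nonrandom given $t$ whenever $t$ is an atom.
\end{itemize}
The set $\mathcal N_n=\{\nu\in\mathcal N:\int\Psi\,d\nu\le n\}$ is tight. It is weakly closed, because $\int\Psi\,d\nu$ is lower semicontinuous, $l$ is uniformly integrable by \eqref{eq:ui}, and weak limits of point masses are point masses. So it is compact.

Let $\mathcal K$ be the convex set of mixtures $\bar\nu=\int\nu\,\Pi(d\nu)$ of members of $\mathcal N$ with $\int\Psi\,d\bar\nu<\infty$. If $\int\Psi\,d\bar\nu\le n_0$, Markov's inequality gives $\Pi(\mathcal N_n)\ge1-n_0/n$ for all $n$. Mixing laws with this property form a weakly compact set, and $\bar\nu$ depends continuously on $\Pi$. Thus $\int\Psi\,d\bar\nu$ has compact sublevel sets in $\mathcal K$.

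\emph{Step 4: duality.} Let $\mathcal A\bar\nu$ be the pair consisting of the $t$-marginal of $-w\,d\bar\nu$ and the $(t,w)$-marginal of $l\,d\bar\nu$. Give pairs of finite signed measures the weak topology induced by bounded continuous functions. By \eqref{eq:ui}, the linear map $\mathcal A$ is continuous on each sublevel set. Therefore
\[
\mathcal V(\xi)=\inf\Big\{\int\Psi\,d\bar\nu:\bar\nu\in\mathcal K,\ \mathcal A\bar\nu=\xi\Big\}
\]
is proper, convex and lower semicontinuous, and the infimum is attained when finite.

Take $\xi=\big(b(t,x)P(dt),\,F_{t,x}(dw)P(dt)\big)$. The Fenchel--Moreau theorem gives
\[
\mathcal V(\xi)=\sup_{c,\chi}\{E[c'b-\chi(T,S)]+k(c,\chi)\},\qquad k(c,\chi)=\inf_{\bar\nu\in\mathcal K}\int(\Psi+c'w+l\chi)\,d\bar\nu,
\]
where $c$ and $\chi$ are bounded and continuous. By \eqref{eq:ui}, $k(c,\chi)$ is finite.

The pair $(c,\psi_0+\chi-k(c,\chi))$ is admissible. Indeed, any functions $l,w$ allowed in \eqref{eq:adm} for this pair define a member of $\mathcal N$, and $\int l\,dP=1$. Thus $\Phi_x(b)\ge\mathcal V(\xi)-E\psi_0(S)$. The constraint $\mathcal A\bar\nu=\xi$ forces $\int l\psi_0\,d\bar\nu=E\psi_0(S)$. So if $\Phi_x(b)<\infty$, there is a mixing law $\Pi$ with
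\begin{equation}\label{eq:opt}
\mathcal A\bar\nu=\xi,\qquad\int f(l)\,d\bar\nu\le\Phi_x(b).
\end{equation}

\emph{Step 5: a model attaining the bound.} Write the conditional law of $(l,w)$ given $t$ under $\nu$ as the law of $(\lambda,w)(\nu,t,y)$ with $y$ uniform, using jointly measurable maps. Lemma~\ref{lem:balance} applies with $z=\nu$. Let $U=(\nu,u)$, with $\nu\sim\Pi$ and $u$ an independent uniform variable, and set
\[
(\ell,S)(t,U)=(\lambda,w)\{\nu,t,V(\nu,t,u)\}.
\]
Then $\ell(\cdot,U)$ is almost surely a positive density, and $(t,\ell,S)$ has law $\bar\nu$ under $P\otimes P_U$. By \eqref{eq:opt}, the model is compatible, has bias $b(\cdot,x)$, and has information at most $\Phi_x(b)$. Step 2 gives equality.

\emph{Step 6: covariates.} The constraints on $\Pi$ define a Borel set of pairs $(x,\Pi)$, and $\int f\,d\bar\nu$ is a Borel function. To see this, note that the condition at atoms says that two independent draws from $\nu$ almost surely have the same $(l,w)$ if they have the same $t$. Finiteness of $\int\Psi\,d\bar\nu$ follows from $\mathcal A\bar\nu=\xi$ and $\int f\,d\bar\nu<\infty$, so it need not be imposed.

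The infimum of a Borel function over the sections of a Borel set is universally measurable, and it has a universally measurable minimizer wherever it is attained \citep[Propositions 7.47 and 7.50]{bs}. Hence $E\Phi_X(b)$ is well defined. If it is at most $\kappa$, we can choose minimizers $\Pi_x$ that are Borel in $x$ outside a null set. Step 5 then gives one model with $\I=E\Phi_X(b)\le\kappa$. The converse follows by averaging Step 2 over $X$. \qed

\subsection{Proof of Theorem \ref{thm:gauss}, Corollary \ref{cor:bounds} and Proposition \ref{prop:point}}

If $W$ is standard normal under $P$, then $\KL(Q\|P)\ge s'E_QW-\log E_Pe^{s'W}$ for every $s$. Optimizing over $s$ gives
\begin{equation}\label{eq:dv}
\|E_QW\|^2\le2\,\KL(Q\|P).
\end{equation}

\begin{lemma}\label{lem:phi}
The function $\varphi$ is even and convex, \eqref{eq:conj} and \eqref{eq:phibounds} hold, and $\varphi^*(s)/s^2\to1/4$ as $s\to0$. Moreover, there is a measurable family of laws $Q_s$, $s\ge0$, whose means $\varrho(s)\le2s$ are continuous and nondecreasing from $0$ to $\infty$, such that
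\[
J(Q_s,N(0,1))=\varphi(\varrho(s))=s\varrho(s)-\varphi^*(s).
\]
\end{lemma}

\begin{proof}
Define $\varphi$ initially as an infimum. Symmetry of the normal law and convexity of $J$ show that it is even and convex. The lower bound in \eqref{eq:phibounds} follows from \eqref{eq:dv}. The upper bound comes from the normal law with mean $r$ and variance $\sqrt{1+r^2}$.

The function $L$ is the inverse of $f'$, and $f^*$ is the conjugate of $f$. Also $L$ increases from $0$ to $\infty$, with $L(y)\le e^{|y|}$. So there is a unique $\eta(s)$, continuous in $s$, such that $L(sZ-\eta(s))$ has mean one. Let $Q_s$ have this density with respect to $N(0,1)$. Its mean $\varrho(s)$ is continuous, and $\varrho(0)=0$.

For any law $Q$ with density $l>0$ and mean $r$, Fenchel's inequality gives
\[
J(Q,N(0,1))=Ef(l(Z))\ge sr-\eta-Ef^*(sZ-\eta),
\]
with equality for $Q=Q_s$ and $\eta=\eta(s)$. This proves \eqref{eq:conj} and the identities in the lemma. In particular, $s$ is a subgradient of the finite convex function $\varphi$ at $\varrho(s)$. Hence $\varrho$ is nondecreasing and unbounded, and the infimum defining $\varphi$ is always attained. From $s\varrho\ge\varphi(\varrho)\ge\varrho^2/2$ we get $\varrho(s)\le2s$.

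Finally, $f^*(0)=0$, and $(f^*)''=L^2/(1+L)$ equals $1/2$ at zero and is at most $e^{|y|}$. Together with \eqref{eq:phibounds}, this gives $s^2/4\le\varphi^*(s)\le Ef^*(sZ)=s^2/4+o(s^2)$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:gauss}}

By \eqref{eq:dv} and \eqref{eq:pair}, the right side of \eqref{eq:cs} is at most $2\I$. This proves \eqref{eq:outer}.

For a continuous treatment we use Theorem~\ref{thm:general}(i). Fix $(t,x)$ with $0<r<\infty$ and put $Z=-(\Gamma^\dagger b)'W/r$. This variable is standard normal under $F_{t,x}$, and it has mean $r$ under any $Q$ with mean $-b$. Data processing gives $J(F_{t,x},Q)\ge\varphi(r)$.

For equality, let $s\ge0$ be the smallest solution of $\varrho(s)=r$. Give $Z$ the law $Q_s$, and leave the orthogonal part of $W$ standard normal and independent of $Z$. The resulting signal has mean $-b$ and divergence $\varphi(r)$, and its law is measurable in $(t,x)$. Where $r=0$, take $Q=F_{t,x}$. The proof of Theorem~\ref{thm:general}(i) supplies a uniform confounder independent of $X$. \qed

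\subsubsection*{Proof of Corollary \ref{cor:bounds}}

We always have $|\Bias_{a,\alpha}|\le E[|\alpha|\gamma r]$. For given $r$, equality holds when $\Gamma^\dagger b$ points in the direction of $\alpha\Gamma'a$. Part (i) follows from \eqref{eq:outer} and the Cauchy--Schwarz inequality.

(ii) For $\lambda>0$, Fenchel's inequality gives
\[
E[|\alpha|\gamma r]\le\lambda\{E\varphi(r)+E\varphi^*(|\alpha|\gamma/\lambda)\},
\]
with equality for $r=\varrho(|\alpha|\gamma/\lambda)$. For this choice, $\varphi(r)\le4\alpha^2\gamma^2/\lambda^2$. Thus $E\varphi(r)$ is continuous in $\lambda$ and decreases from $\infty$ to $0$. Choosing $\lambda$ with $E\varphi(r)=\kappa$ proves the formula for $M$.

Now consider $r=\theta|\alpha|\gamma$, which gives bias $\theta A$. By \eqref{eq:phibounds}, $E\varphi(r)<\theta^2A$. By continuity, some $\theta>\sqrt{\kappa/A}$ is feasible, so $M^2>\kappa A$. We also have $E\varphi(r)\le\theta^2A/2+\theta\sqrt A$, so $M\ge\sqrt A(\sqrt{1+2\kappa}-1)$. Together with (i), this gives the limit as $\kappa\to\infty$.

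As $\kappa\to0$, take $\lambda=\sqrt{A/(4\kappa)}$. Since $\varphi^*(s)\le s^2/2$, dominated convergence gives $\lambda^2E\varphi^*(|\alpha|\gamma/\lambda)\to A/4$. Hence $M\le\{1+o(1)\}\sqrt{\kappa A}$.

(iii) Put $s=\{(1-\pi)\gamma_1+\pi\gamma_0\}/v$, so that $A=E[vs^2]$. In Theorem~\ref{thm:linear}(iii), take $d_0=d_1=s\sqrt{\kappa/A}$. This gives a linear model with bias $\sqrt{\kappa A}$ and $\I=\I_2=\kappa$.

The upper bound in (i) equals $2\kappa E[\{(1-\pi)^2\gamma_1^2+\pi^2\gamma_0^2\}/v]$. This is at most $2\kappa A$, and it equals $\kappa A$ when $(1-\pi)\gamma_1=\pi\gamma_0$.

For the limit, put $d=\max(d_0,d_1)$ in an arbitrary compatible model. The factors of arm $t$ are standard normal under $P_{U\mid t,x}$, and their mean under $P_{U\mid1-t,x}$ has norm $d_t$. By \eqref{eq:pair} and data processing,
\[
\I=E[v\,J(P_{U\mid0,X},P_{U\mid1,X})]\ge E[v\varphi(d)].
\]
Therefore $|\Bias_{a,\alpha}|\le E[vsd]\le\lambda\{\kappa+E[v\varphi^*(s/\lambda)]\}$. The limit follows as in (ii). \qed

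\subsubsection*{Proof of Proposition \ref{prop:point}}

With $w$ as in \eqref{eq:cs}, inequality \eqref{eq:dv} gives $\|w(s,t,x)\|\le\sqrt\kappa\,|s-t|/\sigma$. Without interactions,
\[
b(t_1,x)-b(t_2,x)=\Gamma w(t_1,t_2,x).
\]
For a binary treatment,
\[
b(1,x)-b(0,x)=\Gamma\{\pi w(1,0,x)-(1-\pi)w(0,1,x)\}.
\]
In each case the bound follows by multiplying by $a'$ and averaging over $X$. It is attained by the conditionally Gaussian model \eqref{eq:param} with $B=\Gamma\Sigma^{-1/2}$, $\rho$ parallel to $\Gamma'a$, and $R^2=\kappa/(1+\kappa)$. That model satisfies the divergence condition with equality. \qed

\end{document}
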